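\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lab}{\operatorname{label}}
\newcommand{\Expect}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\Split}{\mathtt{Split}}

\title{A Short Proof of Distributed Expander Decomposition\\ via PageRank Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

An $(\epsilon,\phi)$-expander decomposition splits the vertices of a graph into parts of conductance at least $\phi$, with at most an $\epsilon$ fraction of the edges running between parts. Chang and Saranurak [PODC'19] proved that, for every positive integer $k$, such a decomposition with $\phi=(\epsilon/\log n)^{2^{O(k)}}$ can be found in $O(n^{2/k}\cdot\poly(1/\phi,\log n))$ rounds of the $\CONGEST$ model.

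We give a short, self-contained proof of their theorem. It yields the stronger bounds $\phi=\Omega(\epsilon^2/\log^7 n)$ and $O(\epsilon^{-2}\log^{11}n)$ rounds. It uses no sparse cut algorithm, cut-matching game, flow computation or trimming.

The main observation is the following. If a set $K$ holds two thirds of the volume and its vertices have similar personalized PageRank vectors, then the vertices whose PageRank mass on $K$ reaches a small constant threshold induce an expander. This is proved by summing the PageRank equation over two sets. The same equation shows that adjacent vertices have similar vectors on average, so sets like $K$ can be found by hashing.

\section{Introduction}

This paper is about computing an \emph{expander decomposition} of a distributed network: a partition into well-connected parts with few edges between them. Chang, Pettie, and Zhang~\cite{CPZ19} brought a variant of this tool to distributed computing, and Chang and Saranurak~\cite{CS19} gave the first efficient distributed algorithm for the full decomposition. The existing algorithms for this task are built from several substantial subroutines. We show that a few elementary calculations with one linear equation are enough.

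\paragraph{The $\CONGEST$ Model.}
The network is a simple undirected graph $G=(V,E)$ on $n$ vertices with distinct $O(\log n)$-bit identifiers. In one synchronous round, $O(\log n)$ bits can cross each edge in each direction. Local computation and private random bits are free, and there is no shared randomness. The vertices know $n$ and $\epsilon$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $1/\poly(n)$, for a polynomial of our choice.

\paragraph{Terminology.}
Degrees always refer to the input graph $G$, and $\vol(S)=\sum_{v\in S}\deg(v)$. We write $N(v)$ for the neighbors of $v$, $E(S)$ for the edges inside $S$, and $E(S,T)$ for the edges between disjoint sets $S$ and $T$. As in~\cite{CS19}, $G\{A\}$ is the induced subgraph $G[A]$ padded with self loops, each counting once, so that every vertex keeps its degree. Its \emph{conductance} is
\[
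\Phi(G\{A\})=\min_{\emptyset\ne S\subsetneq A}\frac{|E(S,A\setminus S)|}{\min\{\vol(S),\vol(A\setminus S)\}},
\]
which is $\infty$ if $|A|=1$. For distributions $p,q$ and a set $T$ we put $p(T)=\sum_{x\in T}p(x)$, and we will use the bound $|p(T)-q(T)|\le\frac12\|p-q\|_1$. The base of $\log$ is $2$, and $\tilde O,\tilde\Omega$ hide powers of $\log n$.

\paragraph{Expander Decomposition.}
A partition $V=V_1\cup\dots\cup V_x$ is an \emph{$(\epsilon,\phi)$-expander decomposition} if $\Phi(G\{V_i\})\ge\phi$ for all $i$ and at most $\epsilon|E|$ edges join different parts. Here is the main theorem of~\cite{CS19}.

\begin{theorem}[Chang and Saranurak]\label{thm-cs}
For every $\epsilon\in(0,1)$ and integer $k\ge1$, there is an algorithm that w.h.p.\ finds an $(\epsilon,\phi)$-expander decomposition with $\phi=(\epsilon/\log n)^{2^{O(k)}}$ in $O(n^{2/k}\cdot\poly(1/\phi,\log n))$ rounds.
\end{theorem}

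Our argument has no use for $k$, and proves the following.

\begin{restatable}{theorem}{restatemain}\label{thm-main}
For every $\epsilon\in(0,1)$, there is an algorithm that w.h.p.\ finds an $(\epsilon,\phi)$-expander decomposition with $\phi=\Omega(\epsilon^2/\log^7n)$ in $O(\epsilon^{-2}\log^{11}n)$ rounds.
\end{restatable}

This conductance is at least $(\epsilon/\log n)^{O(1)}$, and the number of rounds is $O(\phi^{-1}\log^4n)$. Hence Theorem~\ref{thm-main} gives Theorem~\ref{thm-cs} for all $k$ at once. Its proof is in Section~\ref{sect-main}.

\paragraph{Distributed Triangle Finding.}
Chang and Saranurak combine Theorem~\ref{thm-cs} with~\cite{CPZ19,GKS17} to enumerate triangles in $\tilde O(n^{1/3})$ rounds. Their reduction treats the decomposition as a black box, so the algorithm given here can be substituted. We do not revisit the reduction.

\subsection{Prior Work on Expander Decomposition}

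The proof in~\cite{CS19} has three parts. The first is a nearly most balanced sparse cut algorithm, which builds on Spielman and Teng's analysis of $\mathtt{Nibble}$~\cite{ST04}. The second is a $k$-level scheme for removing unbalanced cuts, adapted from~\cite{NS17,WN17}. The third is a low diameter decomposition whose edge bound holds with high probability. Chang and Saranurak~\cite{CS20} later reached $\poly(1/\epsilon,\log n)$ rounds with $\phi=\Omega(\epsilon^3/\log^{10}n)$, for edge-induced clusters, using a cut-matching game and distributed flow algorithms.

The simplest earlier algorithm that we know is due to Chen, Meierhans, Probst Gutenberg, and Saranurak~\cite{CMPS25}. It parallelizes the framework of Saranurak and Wang~\cite{SW19}. A cut-matching game finds a balanced cut or a \emph{near} expander, and a sequence of flow problems \emph{trims} the near expander to a true one. Both steps rest on a parallel push-relabel algorithm. They obtain $\phi=\tilde\Omega(\epsilon)$, which is a better dependence on $\epsilon$ than ours, in $\tilde O(1/\phi^4)$ rounds. Our proof needs none of these three components.

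In the sequential setting, Hanauer et al.~\cite{HHMRV24} base the cut step of the same framework on random walks, with a quadratic loss like ours. The recent algorithm of Vaughn~\cite{Vau26} analyzes its cut player through mutual information, and again trims by flows. Chakraborti et al.~\cite{CKKKL22} and Melissaris~\cite{Mel26} derive induced expanders from mixing properties of random walks, in both cases by deleting further vertices.

\subsection{Technical Overview}\label{sect-overview}

The proof uses four lemmas. We state them here, say where their ideas come from, and prove each in full in the appendix. To our knowledge, Lemma~\ref{lem-level} and the resulting algorithm are new. The other three lemmas are versions of known facts.

\paragraph{PageRank Vectors.}
Fix $\alpha\in(0,1)$ and a set $U$ of vertices of positive degree such that $G[U]$ is connected. Start a random walk in $G\{U\}$ at $v$, and before each step stop it with probability $\alpha/(1+\alpha)$. The distribution $p_v$ of its final position is the \emph{personalized PageRank vector} of $v$ in $U$. All its entries are positive. For any $z\colon U\to\mathbb R$, conditioning on the first step shows that $f(v)=\langle p_v,z\rangle$ satisfies $(1+\alpha)f=\alpha z+Pf$, where $P$ is the transition matrix of the walk. Equivalently,
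\begin{equation}\label{eq-pr}
\sum_{u\in N(v)\cap U}\bigl(f(u)-f(v)\bigr)=\alpha\deg(v)\bigl(f(v)-z(v)\bigr)\qquad\text{for all }v\in U.
\end{equation}
Multiplying~\eqref{eq-pr} by a logarithm shows that most edges join vertices with similar vectors.

\begin{restatable}[Neighbors are close]{lemma}{restateentropy}\label{lem-entropy}
$\displaystyle\sum_{\{u,v\}\in E(U)}\|p_u-p_v\|_1\le\sqrt{\alpha\ln n}\cdot\vol(U)$.
\end{restatable}

This is a PageRank form of the entropy inequality of Erschler and Karlsson~\cite{EK10} and of Benjamini, Duminil-Copin, Kozma, and Yadin~\cite{BDKY15}.

\paragraph{Expanders from Level Sets.}
A large set $K$ of vertices with similar vectors need not induce an expander, because the walks that connect its vertices may leave it. This is the difficulty that trimming addresses by shrinking $K$. We enlarge $K$ instead.

\begin{restatable}[Level sets expand]{lemma}{restatelevel}\label{lem-level}
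Let $K\subseteq U$ satisfy $\vol(K)\ge\frac23\vol(U)$ and $\|p_u-p_v\|_1\le\frac14$ for all $u,v\in K$. Then for every $\theta\in(0,\frac18]$, the set $A=\{v\in U: p_v(K)\ge\theta\}$ contains $K$ and has $\Phi(G\{A\})\ge\alpha\theta^2/2$.
\end{restatable}

Informally, \eqref{eq-pr} describes a flow that moves from smaller to larger values of $f$. Such a flow cannot leave a set of the form $\{f\ge\theta\}$, so it certifies edges \emph{inside} that set. Summing the PageRank equation over a level set is a known way to find sparse cuts~\cite{ACL06,AC07}; here it rules them out. The flow plays the role of the certificate in~\cite{SW19}, but we never have to search for it.

\paragraph{Hashing.}
The vectors $p_v$ are too long to send, but the numbers $\langle p_v,z\rangle$ are easy to compute for all $v$ at once. We therefore group similar vectors with the locality-sensitive hash of Datar, Immorlica, Indyk, and Mirrokni~\cite{DIIM04}, which is based on Indyk's Cauchy sketch~\cite{Ind06}. Hutchcroft and Lopez~\cite{HL24} partition graphs in a related way, by coupling the walks from all vertices.

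\begin{restatable}[Labels]{lemma}{restatehash}\label{lem-hash}
Let $z_1,\dots,z_\ell\colon U\to\mathbb R$ have standard Cauchy entries and let $\sigma$ be uniform in $[0,1)$, all independently. Define $\lab(v)=\bigl(\lfloor4\langle p_v,z_j\rangle+\sigma\rfloor\bigr)_{j=1}^{\ell}$. For $u,v\in U$ and $s=\|p_u-p_v\|_1$, the following hold.
\begin{enumerate}
\item If $s>\frac14$, then $\Prob[\lab(u)=\lab(v)]\le2^{-\ell}$.
\item $\Prob[\lab(u)\ne\lab(v)]\le4\ell^2s+\ell e^{-\ell}$.
\end{enumerate}
\end{restatable}

\paragraph{Low Diameter Decomposition.}
To communicate quickly within a group, we use the clustering of Miller, Peng, and Xu~\cite{MPX13}, with capped geometric shifts as in~\cite{FGV21}.

\begin{restatable}[Low diameter decomposition]{lemma}{restateldd}\label{lem-ldd}
Let $H$ be a subgraph of $G$, let $\beta\in(0,1)$, and put $D=\lceil(3/\beta)\ln(3n/\beta)\rceil$. In $O(D)$ rounds on $H$, its vertices can be partitioned into clusters, each spanned by a rooted tree in $H$ of depth at most $D$, so that each edge of $H$ joins different clusters with probability at most $\beta$.
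\end{restatable}

Unlike in~\cite{CS19}, a bound in expectation suffices. Each expander that we find counts its own boundary edges and is kept only if they are few. We then start again on the uncovered vertices, as in constructions of network decompositions~\cite{LS93}.

\section{Expander Decomposition}\label{sect-main}

We now assemble the four lemmas.

\restatemain*

Isolated vertices form their own parts, so assume that there are none. We may also assume $\epsilon\ge n^{-2}$, because a decomposition for $\epsilon=n^{-2}$ already cuts no edge. For a large constant $c\ge10$, set
\[
\ell=\lceil c\log n\rceil,\qquad \beta=\frac{\epsilon}{24\ell},\qquad \alpha=\frac{\beta^2}{25\ell^5},\qquad \phi=\frac{\alpha}{512}=\Theta\Bigl(\frac{\epsilon^2}{\log^7n}\Bigr).
\]
Then $\ln n\le\ell$ and $\ell e^{-\ell}\le\beta$. We analyze the algorithm with exact real numbers, and deal with rounding at the end.

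\paragraph{Algorithm.}
We split recursively until one cluster dominates its parent, and then grow that cluster to a level set. Within $\Split(U)$, the vectors $p_v$ are the PageRank vectors in $U$.

\begin{framed}
\noindent{\bf Procedure} $\Split(U)$
\begin{enumerate}
\item Label the vertices of $U$ as in Lemma~\ref{lem-hash}. Let $H$ be $G[U]$ without the edges whose ends have different labels. Cluster $H$ by Lemma~\ref{lem-ldd}.
\item If some cluster $K$ has $\vol(K)\ge\frac23\vol(U)$, draw $\theta$ uniformly from $[\frac1{16},\frac18]$, \emph{propose} the set $A=K\cup\{v\in U:p_v(K)\ge\theta\}$, and stop.
\item Otherwise, run $\Split$ on all clusters in parallel.
\end{enumerate}

\noindent{\bf Main algorithm.} Set $W\gets V$ and perform the following \emph{pass} $\ell$ times.
\begin{enumerate}
\item Cluster $G[W]$ by Lemma~\ref{lem-ldd}, and run $\Split$ on all clusters in parallel.
\item \emph{Accept} every proposed set $A$ with $|E(A,W\setminus A)|\le\frac\epsilon2\vol(A)$. Then remove all accepted sets from $W$.
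\end{enumerate}
Output the accepted sets.
\end{framed}

Every argument $U$ of $\Split$ is a cluster from Lemma~\ref{lem-ldd}, so $G[U]$ is connected. Volumes lie between $1$ and $n^2$, and each recursive call has less than $2/3$ of the volume of its parent. The recursion therefore has fewer than $\ell$ levels. The sets $U$ at which it stops partition $W$. Consequently,
\begin{equation}\label{eq-cover}
\text{the sets proposed in a pass are disjoint and have total volume at least }\tfrac23\vol(W).
\end{equation}

\paragraph{Conductance of the Components.}
A pair of vertices lies together in at most $\ell^2$ calls overall. By Lemma~\ref{lem-hash}(1), except with probability $n^2\ell^22^{-\ell}$, equal labels imply $\|p_u-p_v\|_1\le\frac14$ in every call. A cluster $K$ is connected in $H$, so its vertices share one label. Lemma~\ref{lem-level} then shows that every proposed set $A$ equals $\{v\in U:p_v(K)\ge\theta\}$ and has $\Phi(G\{A\})\ge\alpha\theta^2/2\ge\phi$.

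\paragraph{Number of Inter-Component Edges.}
An edge between two accepted sets is counted in the acceptance test of the earlier one, or of both if they are accepted in the same pass. So there are at most $\frac\epsilon2\vol(V)=\epsilon|E|$ such edges.

\paragraph{Covering All Vertices.}
Fix the set $W$ at the start of a pass. Call an edge of $G[W]$ \emph{separated} if, during the pass, some clustering puts its ends in different clusters, or exactly one of its ends satisfies $p_v(K)\ge\theta$ in a call that contains both. Let $X$ be the number of separated edges. For a proposed set $A$, every edge of $E(A,W\setminus A)$ is separated.

Condition on the history before a call $\Split(U)$. Let $\{u,v\}\in E(U)$ and $s=\|p_u-p_v\|_1$. The call can separate this edge in three ways.
\begin{itemize}
\item The labels differ. By Lemma~\ref{lem-hash}(2), this has probability at most $4\ell^2s+\beta$.
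\item The edge is in $H$ and joins two clusters. By Lemma~\ref{lem-ldd}, this has probability at most $\beta$.
\item The threshold $\theta$ falls between $p_u(K)$ and $p_v(K)$. These differ by at most $s/2$, so this has probability at most $8s$.
\end{itemize}
By Lemma~\ref{lem-entropy}, the expected number of edges separated by the call is at most
\[
\sum_{\{u,v\}\in E(U)}\bigl(2\beta+5\ell^2\|p_u-p_v\|_1\bigr)\le\bigl(\beta+5\ell^2\sqrt{\alpha\ell}\bigr)\vol(U)=2\beta\vol(U).
\]
The calls on each of the at most $\ell-1$ levels are disjoint, and the clustering of $G[W]$ separates at most $\beta\vol(W)$ edges in expectation. Hence $\Expect[X]\le2\beta\ell\vol(W)=\frac{\epsilon}{12}\vol(W)$.

A rejected set $A$ has $\vol(A)<\frac2\epsilon|E(A,W\setminus A)|$, and an edge leaves at most two proposed sets. So the rejected sets have total volume at most $4X/\epsilon$, which is at most $\frac13\vol(W)$ in expectation. By~\eqref{eq-cover}, the pass removes at least a third of $\vol(W)$ in expectation. After $\ell$ passes,
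\[
\Prob[W\ne\emptyset]\le\Expect[\vol(W)]\le(2/3)^\ell n^2.
\]
Thus w.h.p.\ the output is a partition of $V$, and it is an $(\epsilon,\phi)$-expander decomposition.

\paragraph{Round Complexity.}
Calls on the same level use disjoint edges and run simultaneously on a fixed schedule. Every cluster has a spanning tree of depth at most $D=O(\beta^{-1}\log n)$. On these trees, $O(D)$ rounds suffice to broadcast $\sigma$ and $\theta$, compare volumes, and perform the acceptance test. What remains in a call is to compute $f(v)=\langle p_v,z\rangle$ for $\ell+1$ functions $z$, namely $z_1,\dots,z_\ell$ and the indicator $\mathbf 1_K$, and to exchange labels between neighbors. Each vertex $v$ knows its own entry $z(v)$.

Start from the zero function and iterate the map $g\mapsto(\alpha z+Pg)/(1+\alpha)$. One iteration is one exchange between neighbors. The map fixes $f$ and contracts the maximum norm by the factor $1/(1+\alpha)$. If rounding adds an error of at most $\xi$ per iteration, the error after $t$ iterations is at most $(1+\alpha)^{-t}\|z\|_\infty+2\xi/\alpha$. We have $1/\alpha\le\poly(n)$. W.h.p.\ all Cauchy entries have absolute value at most $\poly(n)$, since each exceeds $y$ in absolute value with probability at most $1/y$. So for any constant $c'$ we reach error $n^{-c'}$ in $O(\alpha^{-1}\log n)$ rounds with $O(\log n)$-bit numbers, and a label can be sent in $O(\ell)$ rounds. We round $\sigma$ and $\theta$ to the same accuracy.

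These numbers are used only in $O(n\ell^3)$ decisions, each of which evaluates $\lfloor4f(v)+\sigma\rfloor$ or tests $f(v)\ge\theta$. In the exact execution, $\sigma$ or $\theta$ is uniform on an interval of constant length and independent of the value $f(v)$ in question. Each decision is therefore sensitive to errors of size $n^{-c'}$ with probability $O(n^{-c'})$. For large $c'$, the rounded and exact executions make the same decisions w.h.p.

There are $\ell$ passes, fewer than $\ell$ levels per pass, and $\ell+1$ functions per call. The total is $O(\ell^3\alpha^{-1}\log n)=O(\epsilon^{-2}\log^{11}n)$ rounds. This proves Theorem~\ref{thm-main}, and with it Theorem~\ref{thm-cs}.\qed

\section{Open Problems}

The square root in Lemma~\ref{lem-entropy} is the reason that $\phi$ is quadratic in $\epsilon$. Is there an equally short argument for the bound $\phi=\tilde\Omega(\epsilon)$ of~\cite{CMPS25}? Also, Lemmas~\ref{lem-entropy} and~\ref{lem-level} involve no random choices. It would be interesting to replace the Cauchy labels by a deterministic procedure that takes $\poly(1/\epsilon,\log n)$ rounds.

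\begin{thebibliography}{99}\small

\bibitem{AC07} R.~Andersen and F.~Chung. Detecting sharp drops in PageRank and a simplified local partitioning algorithm. In \emph{TAMC}, 2007.

\bibitem{ACL06} R.~Andersen, F.~Chung, and K.~Lang. Local graph partitioning using PageRank vectors. In \emph{FOCS}, 2006.

\bibitem{BDKY15} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann.\ Probab.}, 43(5):2332--2373, 2015.

\bibitem{CKKKL22} D.~Chakraborti, J.~Kim, J.~Kim, M.~Kim, and H.~Liu. Well-mixing vertices and almost expanders. arXiv:2108.12864, 2021.

\bibitem{CPZ19} Y.-J.~Chang, S.~Pettie, and H.~Zhang. Distributed triangle detection via expander decomposition. In \emph{SODA}, 2019.

\bibitem{CS19} Y.-J.~Chang and T.~Saranurak. Improved distributed expander decomposition and nearly optimal triangle enumeration. In \emph{PODC}, 2019. arXiv:1904.08037.

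\bibitem{CS20} Y.-J.~Chang and T.~Saranurak. Deterministic distributed expander decomposition and routing with applications in distributed derandomization. In \emph{FOCS}, 2020. arXiv:2007.14898.

\bibitem{CMPS25} D.~Chen, S.~Meierhans, M.~Probst Gutenberg, and T.~Saranurak. Parallel and distributed expander decomposition: Simple, fast, and near-optimal. In \emph{SODA}, 2025. arXiv:2410.13451.

\bibitem{DIIM04} M.~Datar, N.~Immorlica, P.~Indyk, and V.~Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{SoCG}, 2004.

\bibitem{EK10} A.~Erschler and A.~Karlsson. Homomorphisms to $\mathbb R$ constructed from random walks. \emph{Ann.\ Inst.\ Fourier}, 60(6):2095--2113, 2010.

\bibitem{FGV21} S.~Forster, M.~Gr\"osbacher, and T.~de Vos. An improved random shift algorithm for spanners and low diameter decompositions. In \emph{OPODIS}, 2021.

\bibitem{GKS17} M.~Ghaffari, F.~Kuhn, and H.-H.~Su. Distributed MST and routing in almost mixing time. In \emph{PODC}, 2017.

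\bibitem{HHMRV24} K.~Hanauer, M.~Henzinger, R.~M\"unk, H.~R\"acke, and M.~V\"otsch. Expander hierarchies for normalized cuts on graphs. arXiv:2406.14111, 2024.

\bibitem{HL24} T.~Hutchcroft and I.~M.~Lopez. A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier-Ricci curvature. arXiv:2411.04988, 2024.

\bibitem{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J.~ACM}, 53(3):307--323, 2006.

\bibitem{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13(4):441--454, 1993.

\bibitem{Mel26} N.~Melissaris. Testing expansion without connectivity via return probabilities. arXiv:2611.32677, 2026.

\bibitem{MPX13} G.~L.~Miller, R.~Peng, and S.~C.~Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem{NS17} D.~Nanongkai and T.~Saranurak. Dynamic spanning forest with worst-case update time: Adaptive, Las Vegas, and $O(n^{1/2-\epsilon})$-time. In \emph{STOC}, 2017.

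\bibitem{SW19} T.~Saranurak and D.~Wang. Expander decomposition and pruning: Faster, stronger, and simpler. In \emph{SODA}, 2019. arXiv:1812.08958.

\bibitem{ST04} D.~A.~Spielman and S.-H.~Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. In \emph{STOC}, 2004.

\bibitem{Vau26} T.~Vaughn. Cut-matching with attenuation: Faster expander decompositions and approximate max flow. arXiv:2611.36753, 2026.

\bibitem{WN17} C.~Wulff-Nilsen. Fully-dynamic minimum spanning forest with improved worst-case update time. In \emph{STOC}, 2017.

\end{thebibliography}

\appendix
\section*{\huge Appendix}

\section{PageRank Vectors}

Throughout this section, $U$, $\alpha$ and $p_v$ are as in Section~\ref{sect-overview}.

\subsection{Entropy}

\restateentropy*

\begin{proof}
Fix $x\in U$ and take $z=\mathbf 1_{\{x\}}$, so that $f(v)=p_v(x)\in(0,1]$. Multiply~\eqref{eq-pr} by $\ln(1/f(v))\ge0$ and sum over $v\in U$. Grouping the left side by edges and dropping $z\ge0$ on the right gives
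\[
\sum_{\{u,v\}\in E(U)}\bigl(p_u(x)-p_v(x)\bigr)\bigl(\ln p_u(x)-\ln p_v(x)\bigr)\le\alpha\sum_{v\in U}\deg(v)\,p_v(x)\ln\frac1{p_v(x)}.
\]
Now sum over $x$. Each $p_v$ has entropy at most $\ln n$, so the right side totals at most $\alpha\vol(U)\ln n$. For $a,b>0$, the mean value theorem gives $(a-b)(\ln a-\ln b)\ge(a-b)^2/(a+b)$. Hence the edge $\{u,v\}$ contributes at least
\[
\sum_{x\in U}\frac{(p_u(x)-p_v(x))^2}{p_u(x)+p_v(x)}\ge\frac12\|p_u-p_v\|_1^2
\]
to the left side, by Cauchy--Schwarz. Thus $\sum_{\{u,v\}\in E(U)}\|p_u-p_v\|_1^2\le2\alpha\vol(U)\ln n$. A second use of Cauchy--Schwarz, with $|E(U)|\le\vol(U)/2$, finishes the proof.
\end{proof}

\subsection{Level Sets}

\restatelevel*

\begin{proof}
Sum~\eqref{eq-pr} over $U$ with $z=\mathbf 1_K$. The left side cancels, so $\sum_{v\in U}\deg(v)p_v(K)=\vol(K)$. The vertices outside $K$ contribute at most $\vol(U\setminus K)\le\vol(K)/2$, so some $r\in K$ has $p_r(K)\ge\frac12$. By hypothesis,
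\begin{equation}\label{eq-close}
p_v(T)\ge p_r(T)-\tfrac18\qquad\text{for all }v\in K\text{ and }T\subseteq K.
\end{equation}
Taking $T=K$ shows that $K\subseteq A$.

Consider a cut $(S,A\setminus S)$, and let $m=|E(S,A\setminus S)|$. By swapping the two sides if necessary, assume that $p_r(K\setminus S)\ge\frac14$. For $T\subseteq K$, let $S_T=\{v\in S:p_v(T)\ge\theta\}$. We claim that
\begin{equation}\label{eq-flux}
m\ge\alpha\bigl(\theta\vol(S_T)-\vol(S\cap T)\bigr).
\end{equation}
To see this, sum~\eqref{eq-pr} over $S_T$ with $z=\mathbf 1_T$ and $f(v)=p_v(T)$. The right side of the sum is at least the right side of~\eqref{eq-flux}. On the left, edges inside $S_T$ cancel. What remains is one term $f(u)-f(v)\le1$ for each edge with $v\in S_T$ and $u\in U\setminus S_T$. If this term is positive, then $p_u(K)\ge p_u(T)>\theta$. So $u\in A$, and $u\notin S$ because $u\notin S_T$. At most $m$ terms are therefore positive, which proves~\eqref{eq-flux}.

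We use~\eqref{eq-flux} twice. For $T=K$ we have $S_T=S$. For $T=K\setminus S$ we have $S\cap T=\emptyset$, and $S_T\supseteq S\cap K$ by~\eqref{eq-close}. This gives
\[
m\ge\alpha\theta\vol(S)-\alpha\vol(S\cap K)\qquad\text{and}\qquad m\ge\alpha\theta\vol(S\cap K).
\]
Adding $\theta$ times the first inequality to the second yields $2m\ge(1+\theta)m\ge\alpha\theta^2\vol(S)$.
\end{proof}

\subsection{Hashing}

A standard Cauchy variable $Z$ has density $1/(\pi(1+y^2))$. It satisfies $\Prob[|Z|\ge1]=\frac12$ and $\Prob[|Z|>y]\le1/y$ for $y>0$. Its characteristic function is $e^{-|t|}$, so if $z$ has independent standard Cauchy entries and $a$ is a fixed vector, then $\langle a,z\rangle$ is distributed as $\|a\|_1Z$.

\restatehash*

\begin{proof}
The variables $Y_j=4|\langle p_u-p_v,z_j\rangle|$ are independent and distributed as $4s|Z|$. If $Y_j\ge1$, the labels differ in coordinate $j$. For $s>\frac14$ this has probability at least $\frac12$, which proves the first claim. In general, given $z_j$, the labels differ in coordinate $j$ with probability $\min\{1,Y_j\}$ over the choice of $\sigma$. We have
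\[
\Expect[\min\{1,Y_j\}]=\int_0^1\Prob[Y_j>y]\,dy\le e^{-\ell}+\int_{e^{-\ell}}^1\frac{4s}{y}\,dy=e^{-\ell}+4\ell s.
\]
A union bound over $j$ proves the second claim.
\end{proof}

\section{Low Diameter Decomposition}

We include the standard argument~\cite{MPX13,FGV21} so that nothing is left to a citation.

\restateldd*

\begin{proof}
Put $q=\beta/3$. Each vertex $x$ independently draws an integer $\delta_x\ge0$ with $\Prob[\delta_x\ge j]=(1-q)^j$, and caps it at $D$. Each vertex $v$ joins the cluster of the vertex $x$ with the highest score $\delta_x-\dist_H(x,v)$, where ties go to the smaller identifier.

The winning score at $v$ is at least $\delta_v\ge0$, so the winner $x$ is within distance $D$. Moreover, $x$ wins at every vertex of a shortest path from $x$ to $v$, since a rival that beat it there would also beat it at $v$. Hence the winners are found in $D$ rounds, in which every vertex forwards the best pair (score, identifier) it knows, with the score lowered by one. Each $v\ne x$ takes as its parent a neighbor that sent it the winning pair. This gives the trees.

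Now fix an edge $\{u,v\}$ of $H$, and first ignore the caps. Fix $x$ in the component of $u$, and condition on $\delta_y$ for all $y\ne x$. Then $u$ joins $x$ exactly when $\delta_x\ge t$, for some integer $t\ge0$. Every score changes by at most one between $u$ and $v$, so $v$ also joins $x$ if $\delta_x\ge t+2$. Since $\Prob[\delta_x\ge t+2\mid\delta_x\ge t]=(1-q)^2\ge1-2q$, we get
\[
\Prob[u\text{ joins }x\text{ and }v\text{ does not}]\le2q\cdot\Prob[u\text{ joins }x].
\]
Summing over $x$, the edge joins different clusters with probability at most $2q$. The caps change some $\delta_x$ with probability at most $n(1-q)^D\le q$. The total is at most $3q=\beta$.
\end{proof}

\end{document}
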